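# Finite groups acting on mod 2 homology 3-spheres

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the finite groups that act on a mod 2 homology 3-sphere so that every involution has a fixed point, and we show that the homology sphere can always be taken to be hyperbolic. As a consequence, a nonabelian finite simple group acts on a mod 2 homology 3-sphere if and only if it is $\mathrm{PSL}_2(q)$ for an odd prime power $q\ge5$. This settles a problem of Mecchia and Zimmermann. The main step is a converse to Smith theory in dimension three.

## 1. Introduction

Which finite groups act on a homology 3-sphere depends heavily on the coefficients. Over the rationals there is no restriction: Cooper and Long [CL] showed that every finite group acts freely on a hyperbolic rational homology sphere. Over the integers the restrictions are severe. The only nonabelian simple group that occurs is $A_5$ [MZ2], and in any fixed dimension only finitely many occur [GZ].

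Between these lie the *mod 2 homology spheres*, the closed 3-manifolds $M$ with $H_*(M;\mathbb F_2)\cong H_*(S^3;\mathbb F_2)$. They include all double branched covers of knots. Mecchia and Zimmermann [MZ1, MZ2] proved that a nonabelian simple group acting on such a manifold must be $\mathrm{PSL}_2(q)$ with $q$ odd, and Zimmermann [Z] found hyperbolic examples for several small $q$. These papers left open which values of $q$ occur. We show that all of them do.

Manifolds will be smooth, compact and oriented, and actions will be smooth, effective and orientation preserving. We write $k=\mathbb F_2$, and the homology of a space has coefficients in $k$. A *four-group* is a subgroup isomorphic to $\mathbb Z_2\times\mathbb Z_2$.

For an involution $t$ in a finite group $G$, let $A_t$ be the set obtained from the centralizer $C(t)$ by deleting all involutions other than $t$. Call $G$ **admissible** if

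**a)** each $A_t$ is an abelian subgroup of index at most 2 in $C(t)$, generated by two elements, and

**b)** no four-group contains two involutions $t$ for which $A_t$ is noncyclic.

For example, $G$ is admissible if the centralizer of every involution is dihedral, where four-groups count as dihedral.

**Theorem A.** *For a finite group $G$ the following are equivalent.*

1. *$G$ acts on a mod 2 homology 3-sphere so that every involution has a fixed point.*
2. *$G$ is admissible.*
3. *$G$ acts by isometries on a hyperbolic mod 2 homology 3-sphere so that every involution has a fixed point.*

The condition on involutions is often automatic. Let $O(G)$ be the largest normal subgroup of odd order.

**Corollary B.** *Suppose that $G/O(G)$ has trivial center. Then $G$ acts on a mod 2 homology 3-sphere if and only if it is admissible. In particular $\mathrm{PGL}_2(q)$ acts on a hyperbolic mod 2 homology 3-sphere for every odd prime power $q$.*

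**Corollary C.** *A nonabelian finite simple group acts on a mod 2 homology 3-sphere if and only if it is isomorphic to $\mathrm{PSL}_2(q)$ for an odd prime power $q\ge5$. Each of these groups acts by isometries on a hyperbolic one.*

We do not classify the groups that act with a fixed point free involution. By the proof of Corollary B, these all have a central involution modulo $O(G)$.

The proof resembles in outline, and uses in its last step, the equivariant hyperbolization of Auckly, Kim, Melvin and Ruberman [AKMR]. They cover the singular graph of an action by equivariant handles, and then alter the manifold away from this graph while controlling homology with group ring coefficients. Their construction starts from a given action and preserves its homology. Here there is no action to start from. So we first build the handles from the subgroup structure of $G$ and complete them to a closed manifold (§3). We then make alterations away from the singular graph that kill the $kG$-module $H_1$ (§4). Finally their theorem makes the result hyperbolic (§5).

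The second step is a general statement. Call an action on a closed connected 3-manifold a **Smith action** if the fixed set $K_t$ of each involution $t$ is a single circle and each four-group has a fixed point.

**Proposition 1.1.** *Any Smith action can be changed into an action on a mod 2 homology sphere by equivariant surgery on a framed link that is disjoint from the singular set.*

**Remark.** Converses to Smith theory in high dimensions go back to Jones [J]. Equivariant Dehn surgery was used to kill rational homology in [CL]. For free actions, mod 2 homology cannot always be killed: there is a semicharacteristic obstruction, which accounts for Milnor's theorem that dihedral groups do not act freely on spheres. See Pardon [P], and Sawin and Wood [SW] for free actions on 3-manifolds. In our setting the obstruction disappears, because a knot can be made to cross its image under an involution by pushing it through the fixed circle.

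## 2. Technical background

### Smith theory

**Lemma 2.1.** *Let $G$ act on a mod 2 homology 3-sphere. Of two distinct commuting involutions, at least one has a fixed point. If every involution has a fixed point, the action is a Smith action.*

*Proof.* The fixed set of a 2-subgroup $E$ is a mod 2 homology sphere of some dimension $n(E)\ge-1$. For an involution $n(t)=\pm1$, since orientation is preserved. For a four-group $V$, Borel's formula reads
$$3-n(V)=\sum_{1\ne t\in V}\big(n(t)-n(V)\big);$$
see [B, Chapter III]. If some $n(t)=-1$, then $n(V)=-1$, and the formula shows that the other two involutions fix circles. If all three fix circles, it gives $n(V)=0$. ∎

**Lemma 2.2.** *A group with a Smith action is admissible.*

*Proof.* The group $C(t)$ preserves $K_t$. Let $A$ be the subgroup that preserves the orientation of $K_t$. It acts by translations on the boundary torus of an invariant tubular neighborhood, so it is abelian and generated by two elements. An element of $C(t)-A$ reflects $K_t$, so it is a half-turn at a point of $K_t$, and hence an involution.

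Any involution $s\ne t$ in $C(t)$ has a fixed point in common with $t$. There the two act as half-turns about perpendicular axes, so $s\notin A$. Thus $A=A_t$, which proves a).

The pointwise stabilizer of $K_t$ is a cyclic subgroup of $A_t$ with cyclic quotient. The 2-part of $A_t$ is cyclic, since it has only one involution. So if $A_t$ is noncyclic, this stabilizer has order at least 6. A finite subgroup of $SO(3)$ cannot contain rotations of order at least 6 about two different axes. Applying this at a fixed point of a four-group proves b). ∎

**Lemma 2.3.** *Let $G$ be admissible.*

**a)** *The Sylow 2-subgroups of $G$ are cyclic or dihedral.*

**b)** *Every four-group is its own centralizer.*

**c)** *Every element of odd order that is conjugate to its inverse is a product of two elements of square 1.*

*Proof.* The elements of $C(t)-A_t$ are involutions, so they invert $A_t$. Taking $t$ central in a Sylow subgroup gives a). If $V=\langle t,s\rangle$, then the only elements of $A_t$ that commute with $s$ are $1$ and $t$, which gives b).

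For c), let $g\ne1$ have odd order and be inverted by $h$. Replacing $h$ by an odd power, we may assume that it is a 2-element. If $h^2\ne1$, the involution $t\in\langle h^2\rangle$ commutes with both $g$ and $h$. Then both lie in the abelian group $A_t$, which is absurd. So $h^2=1$, and $g=h\cdot hg$ is the required product. ∎

### Projective modules

All modules are finite dimensional. We use the following standard facts about $kG$-modules; see [Be] and [S].

- Projective modules are the same as injective modules.
- A projective module is determined up to isomorphism by its Brauer character.
- A module is projective if its restriction to every elementary abelian 2-subgroup is projective (Chouinard [C]).

We also need the next result, which follows from work of Gow and Willems [GW] and Gow and Murray [GM]. A short proof is given in the Appendix.

**Proposition 2.4.** *Suppose that $G$ satisfies the conclusion of Lemma 2.3c. Then every self-dual projective $kG$-module carries a nondegenerate $G$-invariant symmetric bilinear form.*

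### Equivariant hyperbolization

**Theorem 2.5** ([AKMR, Theorem A]). *Let a finite group $G$ act on a closed 3-manifold $M$. There is an equivariant integral homology cobordism from $M$ to a hyperbolic 3-manifold on which $G$ acts by isometries, and it can be chosen to be a product near the singular set.*

## 3. Equivariant handlebodies

The goal of this section is the converse of Lemma 2.2.

**Proposition 3.1.** *Every admissible group has a Smith action.*

Fix an admissible group $G$. Call an involution $t$ *wide* if $A_t$ is noncyclic, and *narrow* otherwise.

### The singular graph

Choose a cyclic subgroup $R_t\subset A_t$ whose 2-part is $\langle t\rangle$ and for which $A_t/R_t$ is cyclic, taking $R_t=\langle t\rangle$ when $t$ is narrow. Choose characters $\chi_1,\chi_2$ of $A_t$ such that $\ker\chi_1=R_t$ and $\chi_2$ is faithful on $R_t$. Let $A_t$ act on the solid torus $N_t=S^1\times D^2$ by $(\chi_1,\chi_2)$. If $C(t)\ne A_t$, extend this action to $C(t)$ by letting one element outside $A_t$ act by complex conjugation in both coordinates. Let $K_t$ be the core of $N_t$.

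We make these choices for one involution in each conjugacy class and transport them by $G$. Then $G$ acts on the disjoint union of the $N_t$.

A four-group $V$ containing $t$ fixes two points of $K_t$. The group $N(V)\cap C(t)$ is generated by $V$ and the elements of order 4 in $A_t$, if there are any. Such an element exchanges the two points, and also exchanges the two involutions in $V$ other than $t$.

Let $P_V$ be a two-point set on which $N(V)$ acts through the sign of its permutation of $V-\{1\}$. By what was just said, we can identify $P_V$ with the fixed set of $V$ in $K_t$, for all pairs $t\in V$ at once and $G$-equivariantly. Glue the circles $K_t$ together along these identifications. The result is a $G$-graph $\Sigma$, whose vertices are the glued points. It may also have circle components without vertices.

A point on the circle of a narrow involution $t$ is fixed by at most one four-group containing $t$. Together with condition b) of admissibility, this shows that there are two kinds of vertices $x$.

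- **The vertex lies on $K_t$ with $t$ wide.** Its stabilizer $G_x$ is the dihedral group $R_tV$, for a four-group $V$ containing $t$. All involutions of $G_x$ other than $t$ are narrow.
- **The vertex comes from a four-group $V$ whose involutions are all narrow.** Then $G_x$ is the subgroup of $N(V)$ that induces even permutations. By Lemma 2.3b it is $V$ or $A_4$.

In either case the circles through $x$ are the $K_u$ for the involutions $u\in G_x$, and each passes through $x$ once. The centralizer of $u$ in $G_x$ exchanges the two half-edges of $K_u$ at $x$, and each half-edge has stabilizer $R_u$. The stabilizer of a whole edge of $K_u$ is also $R_u$, since a reflection of $K_u$ fixes only vertices.

### Thickening the graph

For each vertex $x$ take a 3-ball $B_x$ on which $G_x$ acts by rotations. For a vertex of the first kind use a small invariant ball about $x$ in $N_t$. The description above shows that the half-edges at $x$ can be identified, $G_x$-equivariantly, with the half-axes of the involutions of $G_x$.

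For each edge of $K_u$ attach a 1-handle $D^2\times I$, on which $R_u$ acts by rotations, to the corresponding half-axes. If $u$ is wide, use the handle found in $N_u$. If $u$ is narrow, the attaching disks just carry half-turns, so the handle can be attached compatibly with orientations. For a circle $K_t$ without vertices use $N_t$ itself. Finally, when $G_x\cong A_4$, join the two ends of each 3-fold axis of $B_x$ by a 1-handle with a rotation of order 3. All of this is done equivariantly.

The result is a $G$-manifold $H$, possibly disconnected, with the following properties:

> $(*)$ $G$ acts freely on $\partial H$, each involution fixes exactly one circle, and each four-group has a fixed point.

### Closing up

The free action on $\partial H$ determines a class
$$c=[\partial H/G]\in\Omega_2(BG)=H_2(G;\mathbb Z).$$
We modify $H$, keeping $(*)$, until $c=0$. For commuting elements $g,h\in G$, let $[g,h]$ denote the class of the torus with these holonomies.

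First consider the 2-primary part of $H_2(G;\mathbb Z)$. It is a quotient of $H_2(D;\mathbb Z)$ for a Sylow 2-subgroup $D$, so it vanishes when $D$ is cyclic. Otherwise $D$ is dihedral and $H_2(D;\mathbb Z)=\mathbb Z_2$. This group is generated by $[u,s]$ for any four-group $\langle u,s\rangle\subset D$, because $u$ and $s$ lift to noncommuting elements of the quaternion central extension of $D$. We may take $u$ to be narrow.

Suppose that the 2-primary part of $c$ is nonzero. Choose a vertex $x$ fixed by $\langle u,s\rangle$, and let $\delta\subset\partial B_x$ be an attaching disk on the axis of $u$. Reglue the handle ends along the orbit $G\delta$ by the map $gy\mapsto gsy$, for $y\in\delta$. This is well defined because the stabilizer $\langle u\rangle$ of $\delta$ commutes with $s$. It only exchanges the two ends of certain axes, so $(*)$ still holds. In $\partial H/G$ the covering has been cut along a circle with holonomy $u$ and reglued by $s$. This changes $c$ by $[u,s]$. So we may assume that $c$ has odd order.

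Now let $Q$ be a Sylow subgroup for an odd prime. Subgroups of odd order in $SO(3)$ are cyclic, so the singular set of $Q$ in $H$ is a union of disjoint circles. Removing a neighborhood of it and dividing by $Q$ gives a bordism over $BQ$ from $\partial H/Q$ to a union of tori. Hence $[G:Q]\,c$ is a sum of classes $[g,h]$ with $g$ and $h$ of odd order. Since this holds for every odd prime, $c$ is itself such a sum.

Each of these tori is the quotient of the boundary of $G\times_{\langle g,h\rangle}(S^1\times D^2)$, for a linear action of $\langle g,h\rangle$ on the solid torus. All stabilizers in this $G$-manifold have odd order. Adding such manifolds to $H$, suitably oriented, makes $c=0$ and preserves $(*)$.

Thus $\partial H/G$ bounds a 3-manifold $X$ over $BG$. After taking connected sums, we may assume that $X$ is connected and that $\pi_1X\to G$ is onto. Gluing the corresponding cover of $X$ to $H$ gives a closed connected manifold with a Smith action. This proves Proposition 3.1. ∎

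## 4. Surgery away from the singular set

In this section we prove Proposition 1.1. Let $G$ have a Smith action on $M$. By Lemma 2.2, $G$ is admissible.

### The homology of a surgery

By general position there is a nonempty $G$-invariant link $L$, disjoint from the singular set, whose components are permuted freely and generate $H_1(M)$. Give it an invariant framing. Let $F$ be the $k$-vector space with basis the components of $L$. It is a free $kG$-module, with an invariant pairing $\langle\ ,\ \rangle$ for which this basis is orthonormal. Set $P=H_2(M,L)$.

**Lemma 4.1.** *The $kG$-module $P$ is isomorphic to $F$.*

*Proof.* We first show that $P$ is projective. By Chouinard's theorem and Lemma 2.3a, it suffices to restrict to a subgroup $E$ that has order 2 or is a four-group.

Let $S$ be the 3-sphere with the action of $E$ obtained by suspending its action on $S^2$ by rotations. The singular set of $E$ in $M$ is one circle in the first case. In the second it consists of three circles through two common points. In both cases it is equivariantly homeomorphic to the singular set in $S$.

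Choose such a homeomorphism so that it extends to an equivariant diffeomorphism from a ball about a fixed point $x$ of $E$ to a ball in $S$. The remaining cells of $M$ are free, and $S$ is 2-connected. So the map extends to an $E$-map $f\colon M\to S$. Perturb $f$ in the free part so that $f(x)$ is a regular value. Its preimage then consists of $x$ and some free orbits, so $f$ has odd degree.

Attach a disk to each component of $L$ to form a $G$-complex $Y$. Then $H_1(Y)=0$, $H_2(Y)=P$ and $H_3(Y)=k$. The map $f$ extends equivariantly over $Y$, and it induces isomorphisms on $H_0$ and $H_3$. Since $f$ is a homeomorphism on singular sets, its algebraic mapping cone has the homology of a finite complex of free $kE$-modules. That homology is $P$, in a single degree. Free $kE$-modules are both projective and injective, so the complex splits from both ends and $P$ is projective over $kE$.

Next consider the exact sequence
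$$0\to H_2(M)\to P\to F\to H_1(M)\to0.$$
The fixed set of an element of odd order is a closed manifold of odd dimension, so it has Euler characteristic zero. By the Lefschetz formula, $H_1(M)$ and $H_2(M)$ have the same Brauer character. Hence so do the projective modules $P$ and $F$, and they are isomorphic. ∎

Let $X$ now be the exterior of $L$, so that $P=H_2(X,\partial X)$. The longitudes and meridians identify $H_1(\partial X)$ with $F\oplus F$. Write the boundary map as
$$(\alpha,\beta)\colon P\to F\oplus F,$$
where $\alpha$ records longitudes and $\beta$ records meridians. Its image is the kernel of $H_1(\partial X)\to H_1(X)$, which is a Lagrangian of dimension $\dim F$. Therefore
$$\ker\alpha\cap\ker\beta=0,\qquad\langle\alpha p,\beta p'\rangle=\langle\beta p,\alpha p'\rangle\quad\text{for all }p,p'\in P.\tag{1}$$

Since $L$ generates $H_1(M)$, the map $H_1(\partial X)\to H_1(X)$ is onto. Surgery on $L$ kills the longitudes, so the surgered manifold $M_L$ has
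$$H_1(M_L)\cong\operatorname{coker}\beta.\tag{2}$$

### Changing the link

**Lemma 4.2.** *Let $\Theta$ be any self-adjoint $kG$-endomorphism of $F$. By an equivariant homotopy of $L$ and a change of framing, one can replace $(\alpha,\beta)$ by $(\alpha,\beta+\Theta\alpha)$. The new link is again disjoint from the singular set.*

*Proof.* Represent $p\in P$ by a chain whose boundary lies on the framing pushoff of $L$. For a component $a$, the coordinate $\beta(p)_a$ is the mod 2 intersection number of this chain with $a$. During a homotopy of $L$, extend the chain by the tracks of the pushoffs. This identifies the groups $P$ at different times and leaves $\alpha$ unchanged.

When two components $a$ and $b$ cross, each passes through the pushoff of the other. So $\beta(p)_a$ changes by $\alpha(p)_b$, and $\beta(p)_b$ changes by $\alpha(p)_a$. Changing the framing of $a$ by one adds $\alpha(p)_a$ to $\beta(p)_a$.

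View $\Theta$ as a $G$-invariant symmetric matrix indexed by the components. Such matrices are spanned by those supported on a single orbit of diagonal entries or of unordered pairs $\{a,b\}$. Diagonal orbits are realized by changes of framing. If no element of $G$ exchanges $a$ and $b$, push a finger of $a$ through $b$ along a generic arc in the free part, and do the same for all translates. This realizes the orbit of $\{a,b\}$.

There remains the case $b=ta$, where $t$ is an involution. Choose a point $y\in K_t$ with cyclic stabilizer $R$, and linear coordinates at $y$ in which $K_t$ is the vertical axis. Bring a finger of $a$ near $y$, so that it contains an arc
$$\tau\mapsto(\sigma(\tau),\tau,\tau),\qquad\sigma(0)>0.$$
Now push this arc until $\sigma(0)<0$, moving all its translates with it. Height is monotone along the arc. So its translates under $R$ are disjoint except at the moment when they pass through $y$, and at that moment every two of them cross once.

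This move realizes the orbit of $\{a,ta\}$, together with the orbits of the pairs $\{a,ra\}$ for $r\in R-\{1,t\}$. Such an $r$ is not an involution. So these extra orbits are of the previous kind and can be cancelled. ∎

### Choosing the change

**Lemma 4.3.** *There is a self-adjoint $kG$-endomorphism $\Theta$ of $F$ such that $\beta+\Theta\alpha$ is an isomorphism.*

*Proof.* Let $S_0$ be the intersection of $\ker\alpha$ with the socle of $P$, and let $S_1$ be a complementary submodule of the socle. Taking injective hulls gives $P=P_0\oplus P_1$, where $P_i$ has socle $S_i$. The map $\alpha$ is injective on $S_1$, hence on $P_1$. So $F_1=\alpha(P_1)$ is an injective submodule, and we can write $F=F_0\oplus F_1$.

We claim that $P_1$ is self-dual. By (1), $\beta$ embeds $S_0$ in $F_1^\perp\cong F_0^*$. This module is injective, so $P_0$ embeds in it. The two have the same dimension, so $P_0\cong F_0^*$. By Lemma 4.1,
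$$P_0\oplus P_1\cong F\cong F^*\cong F_0^*\oplus F_1^*.$$
The Krull–Schmidt theorem now gives $P_1\cong F_1^*\cong P_1^*$.

By Lemma 2.3c and Proposition 2.4, there is a nondegenerate invariant symmetric form $b$ on $P_1$. Define an invariant symmetric form on $F$ that has $F_0$ in its radical and is given on $F_1$ by
$$(\alpha p,\alpha p')\mapsto b(p,p')+\langle\beta p,\alpha p'\rangle,\qquad p,p'\in P_1.$$
It is symmetric by (1). Let $\Theta$ be the corresponding self-adjoint endomorphism.

It suffices to show that $\beta+\Theta\alpha$ is injective on the socle. Suppose that it kills $p_0+p_1$, with $p_i\in S_i$. For $p'\in P_1$ we have $\langle\beta p_0,\alpha p'\rangle=\langle\alpha p_0,\beta p'\rangle=0$. Therefore
$$0=\langle(\beta+\Theta\alpha)(p_0+p_1),\alpha p'\rangle=b(p_1,p').$$
Hence $p_1=0$. Then $\alpha p_0=\beta p_0=0$, and so $p_0=0$ by (1). ∎

*Proof of Proposition 1.1.* Use Lemma 4.2 to realize the endomorphism found in Lemma 4.3. For the new link $\beta$ is an isomorphism, so $H_1(M_L)=0$ by (2). The surgery is equivariant and takes place in the free part. ∎

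## 5. Proof of Theorem A

We restate the theorem for convenience.

**Theorem A.** *For a finite group $G$ the following are equivalent.*

1. *$G$ acts on a mod 2 homology 3-sphere so that every involution has a fixed point.*
2. *$G$ is admissible.*
3. *$G$ acts by isometries on a hyperbolic mod 2 homology 3-sphere so that every involution has a fixed point.*

*Proof.* Lemmas 2.1 and 2.2 show that (1) implies (2), and clearly (3) implies (1).

Assume (2). Proposition 3.1 gives a Smith action of $G$. Proposition 1.1 turns it into an action on a mod 2 homology sphere $M$ with the same singular set. By Theorem 2.5, $M$ is equivariantly homology cobordant to a hyperbolic manifold $N$ on which $G$ acts by isometries. Then $N$ is also a mod 2 homology sphere. The cobordism is a product near the singular set, so every involution has a fixed point in $N$. ∎

## 6. Applications

### Groups with no central involution modulo $O(G)$

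**Corollary B.** *Suppose that $G/O(G)$ has trivial center. Then $G$ acts on a mod 2 homology 3-sphere if and only if it is admissible. In particular $\mathrm{PGL}_2(q)$ acts on a hyperbolic mod 2 homology 3-sphere for every odd prime power $q$.*

*Proof.* Suppose that $G$ acts on a mod 2 homology sphere and that an involution $z$ has no fixed point. Its conjugates have none either. By Lemma 2.1, $z$ commutes with no other conjugate of itself. Glauberman's $Z^*$-theorem [G] says that such an involution is central modulo $O(G)$, contrary to hypothesis. So every involution has a fixed point, and Theorem A applies.

In $\mathrm{PGL}_2(q)$ with $q$ odd, the centralizer of an involution is dihedral of order $2(q\pm1)$. So this group is admissible. ∎

### Simple groups

**Corollary C.** *A nonabelian finite simple group acts on a mod 2 homology 3-sphere if and only if it is isomorphic to $\mathrm{PSL}_2(q)$ for an odd prime power $q\ge5$. Each of these groups acts by isometries on a hyperbolic one.*

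*Proof.* The group $\mathrm{PSL}_2(q)$ is a subgroup of $\mathrm{PGL}_2(q)$, so the required actions exist by Corollary B.

The converse is the theorem of Mecchia and Zimmermann [MZ2], and we recall the argument. A nonabelian simple group $G$ that acts is admissible by Corollary B. Its Sylow 2-subgroups are not cyclic, so they are dihedral by Lemma 2.3a. By the theorem of Gorenstein and Walter [GoW], $G$ is $\mathrm{PSL}_2(q)$ with $q\ge5$ odd, or $A_7$. In $A_7$ the 3-cycle $(567)$ centralizes a four-group, which Lemma 2.3b forbids. ∎

Thus infinitely many simple groups act on mod 2 homology spheres of dimension three. The finiteness theorem of [GZ] for integral homology spheres therefore has no mod 2 analogue.

## Appendix. Symmetric forms on projective modules

We prove Proposition 2.4. Let $\bar k$ be an algebraic closure of $k$. Write $a\mapsto\bar a$ for the anti-automorphism of $\bar kG$ that inverts group elements.

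Let $U$ be a self-dual simple $\bar kG$-module. It has a nondegenerate invariant bilinear form $b$. This form is unique up to a scalar, so in characteristic 2 it is symmetric.

**Lemma.** *If $G$ satisfies the conclusion of Lemma 2.3c, there are $w\in U$ and $t\in G$ with $t^2=1$ and $b(tw,w)\ne0$.*

*Proof.* Suppose not. Taking $t=1$ shows that $b$ is alternating. Choose a symplectic basis $e_1,f_1,\dots,e_m,f_m$.

Call an endomorphism $x$ of $U$ *alternating* if $b(xv,v)=0$ for all $v$. The characteristic polynomial of such an $x$ is the square of a Pfaffian, so its eigenvalues occur in equal pairs. Let $\pi(x)$ be the sum of one eigenvalue from each pair. Expanding the Pfaffian gives
$$\pi(x)=\sum_i b(xe_i,f_i),$$
so $\pi$ is linear. For every $g\in G$ the element $g+g^{-1}$ is alternating, and the formula gives $\pi(g+g^{-1})=\operatorname{tr}_U(g)$. By assumption every $t$ with $t^2=1$ is alternating. Its eigenvalues are all 1, so $\pi(t)=m$.

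If $g=st$ with $s^2=t^2=1$, then $g+g^{-1}=(s+t)^2$. Hence
$$\operatorname{tr}_U(g)=\pi(s+t)^2=(m+m)^2=0.$$
So $\operatorname{tr}_U$ vanishes on every element of odd order that is conjugate to its inverse. It is also invariant under inversion. On elements of odd order we can therefore write $\operatorname{tr}_U(g)=\varphi(g)+\varphi(g^{-1})$ for some class function $\varphi$.

By Brauer's theorem, the traces of the simple modules form a basis for the $\bar k$-valued class functions on elements of odd order. Inversion permutes this basis and fixes $\operatorname{tr}_U$. So the coefficient of $\operatorname{tr}_U$ in $\varphi(g)+\varphi(g^{-1})$ is zero, a contradiction. ∎

*Proof of Proposition 2.4.* Take $U$, $w$ and $t$ as in the lemma. Choose a primitive idempotent $e\in\bar kG$ such that $\bar e$ acts on $U$ as a projection onto the line through $w$. Then $\bar kGe$ is the projective cover of $U$. On it define
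$$B(a,c)=\text{the coefficient of $1$ in }a\,t\,\bar c.$$
This form is invariant and symmetric. Its adjoint is the map $\bar kGe\to\bar kG\bar e$ given by right multiplication by $et\bar e$. Since $b(tw,w)\ne0$, the element $et\bar e$ acts nontrivially on $U$, and so does not lie in the radical. Hence the adjoint is an isomorphism, and $B$ is nondegenerate.

Over either field, a self-dual projective module is a sum of self-dual indecomposables and modules of the form $Q\oplus Q^*$. The latter carry the hyperbolic form. This proves the proposition over $\bar k$.

Finally, let $Q$ be a self-dual indecomposable projective $kG$-module. If every invariant symmetric form on $Q$ were degenerate, each would map $Q$ into the radical of $Q^*$. The invariant symmetric forms on $Q\otimes\bar k$ are linear combinations of these, so they would all be degenerate too. This contradicts the result over $\bar k$. ∎
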